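# An exact $W_\infty$ gauge field for lowest Landau level electrons in strong electromagnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a closed formula for the $W_\infty$ gauge potential $\mathcal A$ of electrons in the lowest Landau level in terms of the electromagnetic potential $A_\mu$. It involves no expansion in $A_\mu$, in derivatives or in $1/B$, and it is covariant under finite gauge transformations. It holds for bounded vector potentials of any size, even if the total magnetic field changes sign. It also holds for every bounded magnetic field in which an isolated lowest level exists. The resulting Seiberg–Witten map is one-to-one on gauge orbits. For bounded fields it is exponentially local and reproduces the Pauli dynamics at small mass. Its power series converges when $|\mathbf A|<\sqrt B$, and this bound cannot be raised to $\sqrt{\pi B}$. We apply the formula to circular droplets and to the filled level.

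---

Sakita [1] showed that electromagnetism couples to the lowest Landau level through a non-linear realization of $W_\infty$ gauge transformations. He found the realization to second order in $A_\mu$ and to leading order in derivatives, up to some free parameters. Karabali [2] extended it to $\mathbf{CP}^k$ and related it to the Seiberg–Witten map [3]. That map is now known to all orders as a formal series in $1/B$ [4], and order by order in $A_\mu$ at fixed $B$ [5]. There are closed formulae for the inverse map [6], and convergent solutions for constant-curvature bundles on tori [7]. The versions used in matrix models [8] and in quantum Hall physics [9] are again expansions. As far as we know, none of these series has been shown to define a map for general $A_\mu$.

Here we construct such a map without any series, and find its range of validity. We use the zero modes of Aharonov and Casher [10] and the parallel transport of Kato [11], taken along the path $sA_\mu$ that also underlies [4]. Quantization by zero modes in a gauge field is discussed in [8], and a similar transport is used for changes of complex structure in [12].

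Let $z=\sqrt{B/2}\,(x+iy)$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $r^2=x^2+y^2$. The unperturbed level $\mathcal H$ is the kernel in $L^2$ of $D_0=\partial+\bar z/2$, and $P_0$ is its projector. The operator with anti-normal symbol $f$ is $\hat f=P_0fP_0$. Unbounded operators act on the space $\mathcal S$ of functions with $(1+r)^k\psi\in L^2$ for all $k$. With a static potential $V$, the Lagrangian of [1] and its gauge transformations are

$$L=c^\dagger(i\partial_t-\hat V-\mathcal A)c, \tag{1}$$

$$c\to uc,\qquad \hat V+\mathcal A\to u(\hat V+\mathcal A)u^\dagger+i\dot uu^\dagger , \tag{2}$$

where $u(t)$ is unitary on $\mathcal H$. We seek $\mathcal A[A]$ and $u[\Lambda,A]$ such that $A_\mu\to A_\mu+\partial_\mu\Lambda$ induces (2).

Put $b=\partial_xA_y-\partial_yA_x$ and

$$D=D_0+a,\qquad a=\frac{i(A_x-iA_y)}{\sqrt{2B}},\qquad [D,D^\dagger]=1+\frac bB . \tag{3}$$

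A gauge transformation sends $a$ to $a+i\partial\Lambda$ and $D$ to $e^{-i\Lambda}De^{i\Lambda}$. The Pauli Hamiltonian for aligned spin and $g=2$ is $(B/m)D^\dagger D+V+A_0$.

We call $A_\mu$ *admissible* if it meets two conditions.

The first limits its growth. We require $A_i/(1+r)$ to be bounded, and $C^1$ in $t$ in the supremum norm. We require $V$, $A_0$ and their gradients, divided by some power of $1+r$, to be bounded, and continuous in $t$ in that norm. We allow every $\Lambda$ that preserves this condition.

The second is gauge invariant. There must be a constant $0<\beta\le1$ and a bounded vector field $\mathbf Y$ such that, as distributions and locally uniformly in $t$,

$$B+b-\operatorname{curl}\mathbf Y\ \ge\ \beta B . \tag{4}$$

Every bounded $\mathbf A$, however large or rough, satisfies (4) with $\mathbf Y=\mathbf A$. If $A_\mu$ is admissible, so is $sA_\mu$ for $0\le s\le1$, with the same constants.

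Condition (4) implies a gap (see Appendix):

$$DD^\dagger\ge\gamma^2,\qquad \gamma^2=\frac\beta2\exp\Big(-\frac{32\|\mathbf Y\|_\infty^2}{3\beta B}\Big). \tag{5}$$

We can therefore define the bounded operators

$$G=(DD^\dagger)^{-1},\qquad R=D^\dagger G,\qquad P=1-RD . \tag{6}$$

Here $P$ projects on $\ker D$, and $DR=1$, $PR=0$, $R^\dagger R=G$. For real bounded $f$ with $|\partial f|\le\gamma/4$ they obey

$$\|e^fPe^{-f}\|\le2,\qquad \|e^fRe^{-f}\|\le4/\gamma , \tag{7}$$

and their variations with $a$ are

$$\delta P=-R\,\delta a\,P-P\,\delta\bar a\,R^\dagger,\qquad \delta R=-R\,\delta a\,R+P\,\delta\bar a\,G \tag{8}$$

(see Appendix).

Let a subscript $s$ refer to the potential $sA_\mu$. At each fixed $t$ we solve

$$\partial_sU_s=K_sU_s,\qquad K_s=P_s\bar aR_s^\dagger-R_saP_s,\qquad U_0=P_0 . \tag{9}$$

The solution maps $\mathcal H$ unitarily onto $\ker D_s$. It and its adjoint preserve $\mathcal S$ and are differentiable in $t$ there (see Appendix). Thus $\partial_sU_s=-R_saU_s$. By (8), $U_s$ is the only family of unitary maps onto $\ker D_s$ that starts at $P_0$ and has $U_s^\dagger\partial_sU_s=0$.

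With $U[A]=U_1$, we define

$$\hat V+\mathcal A[A]=U^\dagger(V+A_0)U-iU^\dagger\dot U,\qquad u[\Lambda,A]=U[A+\partial\Lambda]^\dagger e^{-i\Lambda}U[A] . \tag{10}$$

The operator $u$ is unitary, because $e^{-i\Lambda}$ maps the zero modes of $A$ onto those of $A+\partial\Lambda$. Now insert $U[A+\partial\Lambda]=e^{-i\Lambda}Uu^\dagger$ in the first equation of (10). The two terms in $\dot\Lambda$ cancel and (2) remains. The group law also follows at once:

$$u[\Lambda_1+\Lambda_2,A]=u[\Lambda_2,A+\partial\Lambda_1]\,u[\Lambda_1,A] . \tag{11}$$

For a pure gauge with bounded $\Lambda$, the characterization above gives $U_s=e^{-is\Lambda}e^{is\hat\Lambda}P_0$. Hence $u[\Lambda,0]=e^{-i\hat\Lambda}$, which is the $W_\infty$ transformation with parameter $\Lambda$.

To evaluate (10), introduce the total electric field in complex form, and the operator $N_s$:

$$\mathcal E_s=\partial(V+sA_0)+is\dot a,\qquad N_s=V+sA_0-i\partial_t .$$

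If $D_s\psi=0$ for all $t$, then $D_sN_s\psi=\mathcal E_s\psi$, and so

$$(1-P_s)N_s\psi=R_s\mathcal E_s\psi . \tag{12}$$

Take $\psi=U_sc$ and $\psi'=U_sc'$ with constant $c,c'$. Since $\langle\psi',\partial_s\psi\rangle=0$ for all $t$, we have

$$\partial_s\langle\psi',N_s\psi\rangle=\langle\psi',A_0\psi\rangle+\langle\partial_s\psi',N_s\psi\rangle+\langle N_s\psi',\partial_s\psi\rangle .$$

We substitute $\partial_s\psi=-R_sa\psi$, use (12) and integrate over $s$. This gives our main formula:

$$\boxed{\ \mathcal A[A]=\int_0^1ds\;U_s^\dagger\Big(A_0-\bar{\mathcal E}_sG_s\,a-\bar a\,G_s\,\mathcal E_s\Big)U_s\ } \tag{13}$$

The space components of the noncommutative gauge field are carried by the coordinate $Z=U^\dagger zU$, which transforms as $Z\to uZu^\dagger$. From $(1-P)\bar zP=0$ and $(1-P)zP=RP$ we obtain

$$Z=\hat z-\int_0^1ds\,U_s^\dagger\,\bar a\,G_sU_s,\qquad [Z,Z^\dagger]=U^\dagger GU . \tag{14}$$

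For constant $b$ the commutator is $B/(B+b)$, as in [3]. That expression suggests a singularity wherever $B+b$ vanishes. By (5), the exact commutator is bounded for every admissible field.

The map has five further properties, which are proved in the Appendix.

**(i) Range of validity.** For bounded $b$, the following three statements are equivalent:

- Condition (4) holds.
- Zero is an isolated eigenvalue of $D^\dagger D$.
- For some $\rho$, the averages of $B+b$ over all discs of radius $\rho$ have a positive lower bound.

Among bounded magnetic fields, the construction therefore stops only where there is no longer an isolated lowest level.

**(ii) Faithfulness.** Let $A$ and $A'$ be admissible. Suppose that $(\mathcal A,Z)$ and $(\mathcal A',Z')$ are related by a $W_\infty$ transformation $u(t)$, where $u$ and $u^\dagger$ preserve $\mathcal S$ and are $C^1$ in $t$. Then $A'=A+\partial\Lambda$ and $u=u[\Lambda,A]$ for some $\Lambda$. The projection loses no information about the field, even below the magnetic length.

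**(iii) Locality.** Let $A_\mu$ and $\mathcal E_s$ be bounded. Then $\mathcal A$ is bounded and self-adjoint. If two such potentials agree within a distance $d$ of a unit cell with indicator $\mathbf 1_0$, then

$$\|(\mathcal A[A]-\mathcal A[A'])\mathbf 1_0\|\le Ce^{-\mu d}.$$

The constants $C$ and $\mu>0$ depend only on $B$ and on the bounds.

**(iv) Convergence.** Under the assumptions of (iii), $\mathcal A[\sigma A]$ is analytic in $\sigma$ along the whole real axis. The series of $\mathcal A$ in powers of $A_\mu$ converges in operator norm if

$$\sup\,(A_x^2+A_y^2)<B . \tag{15}$$

No smallness of $A_0$ or of any derivative is needed. The series diverges for some potentials with $\sup(A_x^2+A_y^2)<\pi B$.

**(v) Dynamics.** Suppose that (4) holds uniformly in $t$, and that $\mathcal E_1$ and $\dot{\mathcal E}_1$ are bounded and continuous in $t$. Let $c(t)\in\mathcal S$ be a normalized solution of the equation of motion of (1). Let $\psi$ solve the Pauli equation with $\psi(0)=Uc(0)$. Then

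$$\|\psi(t)-U(t)c(t)\|\le C\,m\,(1+|t|), \tag{16}$$

with $C$ independent of $m$. Covariance alone does not determine $\mathcal A$, and (16) identifies (13) as the realization obeyed by the electrons.

We now compare with [1] by expanding (13), for fields that are sums of polynomials times plane waves. Let $\hat n=D_0^\dagger D_0$, so that $G_0=\int_0^1\lambda^{\hat n}d\lambda$. The operator $P_0f_1\lambda_1^{\hat n}f_2\cdots\lambda_{k-1}^{\hat n}f_kP_0$ has the symbol

$$\exp\Big[\sum_{i<j}(\lambda_i\cdots\lambda_{j-1}-1)\,w_{ij}\Big]f_1\cdots f_k,\qquad w_{ij}=\bar\partial_{(i)}\partial_{(j)}, \tag{17}$$

where the label $(j)$ means that the derivative acts on $f_j$.

To check (17), note that $z-D_0^\dagger$ and $\bar z-D_0$ commute with $D_0$ and $D_0^\dagger$. For $f_j=e^{p_jz+q_j\bar z}$, all dependence on the $\lambda$'s is then in an oscillator vacuum expectation value, proportional to $\exp\sum_{i<j}\lambda_i\cdots\lambda_{j-1}q_ip_j$. Setting every $\lambda_j=1$ fixes the normalization.

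Factors of $D_0^\dagger$ can be moved to the left with $[f,D_0^\dagger]=\bar\partial f$. The symbols of $P_0fG_0gP_0$ and $P_0fG_0gR_0hP_0$ are therefore

$$\begin{aligned}
M_2(f,g)&=\int_0^1d\lambda\;e^{(\lambda-1)w_{12}}fg,\\
M_3(f,g,h)&=\int_0^1\!\!\int_0^1d\lambda\,d\lambda'\,\big(\lambda\bar\partial_{(1)}+\bar\partial_{(2)}\big)\,e^{(\lambda-1)w_{12}+(\lambda'-1)w_{23}+(\lambda\lambda'-1)w_{13}}fgh .
\end{aligned} \tag{18}$$

By (8), $\partial_sG=-R^\dagger\bar aG-GaR$. We expand the integrand of (13) to first order in $s$ and write $v=\bar\partial V$. The terms of first and second order in $A_\mu$, with all derivatives included, are

$$\begin{aligned}
\mathcal A^{(1)}&=A_0-2\operatorname{Re}M_2(v,a),\\
\mathcal A^{(2)}&=\operatorname{Re}\big[M_2(i\dot{\bar a}-2\bar\partial A_0,\,a)+2M_3(v,a,a)+M_3(\bar a,\bar v,a)+M_3(\bar a,a,\bar v)\big].
\end{aligned} \tag{19}$$

At leading order in derivatives the exponentials in (18) equal one, and the $M_3$ terms add up to $\bar\partial[a(va+\bar v\bar a)]$. Put $n^0=1$, $n^i=\epsilon_{ij}\partial_jV/B$ and $F_{j\mu}=\partial_jA_\mu-\partial_\mu A_j$. Then $va+\bar v\bar a=-n^iA_i$, and (19) becomes

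$$n^\mu A_\mu+\frac1{2B}\,\epsilon_{ij}A_i\big[\partial_j(n^\mu A_\mu)+n^\mu F_{j\mu}\big]. \tag{20}$$

This is Sakita's $\mathcal A_{\min}$, the first line of eq. (14) of [1], where raising a space index changes the sign. His free parameters vanish for our realization.

We close with the two systems treated in [1].

**Circular droplets in a strong perturbation**

Let $V$ and $A_0$ be radial, and let $\mathbf A=(-\partial_y\varphi,\partial_x\varphi)$ be admissible with $\varphi=\varphi(r,t)$. Then $a=\partial\varphi$, and $U_s$ commutes with rotations. It sends the $n$-th orbital to $\bar z^ne^{-|z|^2/2-s\varphi}$ times a normalization factor, which is positive because $U_s^\dagger\partial_sU_s=0$. It follows that $U^\dagger\dot U=0$, and

$$L=\sum_nC_n^\dagger\big(i\partial_t-\varepsilon_n(t)\big)C_n,\qquad
\varepsilon_n=\frac{\int_0^\infty(V+A_0)\,r^{2n+1}e^{-Br^2/2-2\varphi}\,dr}{\int_0^\infty r^{2n+1}e^{-Br^2/2-2\varphi}\,dr}. \tag{21}$$

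This holds even when the field is reversed on part of the droplet.

For $V=\alpha r^2/2$, $A_0=0$ and uniform $b(t)>-B$, we find $\varepsilon_n=\alpha(n+1)/(B+b)$. The edge modes thus have angular velocity $\alpha/(B+b)$, and (20) gives the first three terms of its expansion in $b$. The pole at $b=-B$ lies on the boundary described in (i). Uniform time-dependent fields at finite mass are studied in [13].

**Effective Lagrangian of the filled level**

Let $V=0$, and let $A_\mu$ be smooth with compact support. Near any point, a zero mode is an antiholomorphic function times a fixed continuous nonvanishing factor. By the mean value property the diagonal of the kernel of $P_s$ is locally bounded. Hence $fP_s$ is Hilbert–Schmidt for bounded $f$ of compact support, and (13) is of trace class.

The amplitude for the filled level is the determinant of the evolution operator, $\exp(-i\int dt\operatorname{Tr}\mathcal A)$. The effective Lagrangian for a perturbation of any strength is therefore

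$$L_{\rm eff}=-\int_0^1ds\,\operatorname{Tr}\Big[P_s\big(A_0-\bar{\mathcal E}_sG_sa-\bar aG_s\mathcal E_s\big)P_s\Big]. \tag{22}$$

Under the trace $w_{12}$ becomes $-\nabla^2/2B$. With $F(w)=(1-e^{-w})/w$, equation (19) gives

$$L_{\rm eff}=-\int d^2x\Big[\frac B{2\pi}A_0+\frac1{4\pi}\epsilon_{ij}A_i\,F\Big(\frac{-\nabla^2}{2B}\Big)\big(2\partial_jA_0-\dot A_j\big)\Big]+O(A^3). \tag{23}$$

The quadratic part is the Chern–Simons term with its form factor. Linear response at all wavelengths is already known [14], and (22) contains the non-linear terms as well.

Finally, Seiberg–Witten maps are not unique. Ours solves the gauge equivalence condition of [3], but we do not claim that it solves the particular differential equation in the noncommutativity parameter proposed there. We have treated only the abelian theory on the plane, and we have not found the best constant in (15).

**Appendix**: Proofs of (5), (7)–(9) and (i)–(v)

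We choose units with $B=2$, so that $z=x+iy$. The operators $D$ and $D^\dagger$ have their maximal domains. Cutting off and mollifying shows that test functions form a core for both.

Locally we can solve $\partial\chi=a$ with $\chi$ continuous. Every zero mode is then $e^{-\chi-|z|^2/2}$ times an antiholomorphic function. In particular, a nonzero zero mode has isolated zeros.

*Proof of (5).* The gap is known when $b$ is the Laplacian of a bounded function [15]. We combine that argument with an averaging of the weight, as in [16]. Let $q_\rho$ be the normalized indicator of the disc $r<\rho$, and put

$$k_\rho=\frac{(1-r^2/\rho^2)_+}{\pi\bar z},\qquad \partial k_\rho=\delta-q_\rho,\qquad \|k_\rho\|_1=\frac{4\rho}3 . \tag{24}$$

The measure $\bar\partial q_\rho$ has total variation $1/\rho$.

Form $a_Y$ from $\mathbf Y$ as in (3), and let $M=\|a_Y\|_\infty$, $\rho=4M/\beta$ and $\chi=k_\rho*a_Y$. (If $M=0$, take $\chi=0$.) Then $|\chi|\le16M^2/3\beta$, and

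$$D=e^{-\chi}D'e^{\chi},\qquad D'=D-a_Y+q_\rho*a_Y .$$

By (3) and (4), $[D',D'^\dagger]\ge\beta-2M/\rho=\beta/2$. So $\|D'^\dagger\eta\|^2\ge(\beta/2)\|\eta\|^2$ for test functions $\eta$, and by density for all $\eta\in H^1$ of compact support. Multiplication by $e^{-\bar\chi}$ preserves the latter class. Therefore $\|D^\dagger\eta\|\ge e^{-2\|\chi\|_\infty}\sqrt{\beta/2}\,\|\eta\|$, which is (5).

*Proof of (7).* We use the method of Combes and Thomas [17]. The self-adjoint operator

$$\mathbb D=\begin{pmatrix}0&D^\dagger\\D&0\end{pmatrix}$$

has no spectrum in $0<|\zeta|<\gamma$. On the circle $|\zeta|=\gamma/2$ its resolvent has norm at most $2/\gamma$. Conjugation by $e^f$ changes $\mathbb D$ by at most $\gamma/4$ in norm, so the conjugated resolvent has norm at most $4/\gamma$. Up to sign, $P$ is a block of the residue of the resolvent at zero, and $R$ is a block of its constant Laurent coefficient. Cauchy's formula gives (7).

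For unit cells centred at lattice points $j,l$, and for $T=P,R,R^\dagger$, it follows that $\|\mathbf 1_jT\mathbf 1_l\|\le Ce^{-\mu|j-l|}$. These operators are thus bounded in each norm $\|\psi\|_k=\|(1+r)^k\psi\|$.

*Proof of (8).* Let $D$ and $D'=D+\epsilon$ both satisfy (5), with $\epsilon$ a function of polynomial growth. On $\mathcal S$ we have

$$(1-P)P'=-R\epsilon P',\qquad (1-P')P=R'\epsilon P,\qquad DR'=1-\epsilon R'.$$

Combining these with the adjoint of the second, we get

$$P'-P=-R\epsilon P'-P\bar\epsilon R'^\dagger,\qquad R'-R=-R\epsilon R'+P\bar\epsilon G' . \tag{25}$$

These identities give first continuity and then (8), as maps between the weighted spaces.

*Solution of (9).* Since $a$ grows at most linearly, $\|\mathbf 1_jK\mathbf 1_l\|\le C(1+|l|)e^{-\mu|j-l|}$ for some $\mu>0$. The ratio of the values of $(1+r)^k$ in cells $j$ and $l$ differs from one by at most $C_k(1+|j-l|)^k/(1+|l|)$. By Schur's test, $(1+r)^kK(1+r)^{-k}-K$ is bounded.

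The operators $K^{(\ell)}=\mathbf 1_{r<\ell}K\mathbf 1_{r<\ell}$ are bounded and anti-Hermitian, and they obey the same estimate uniformly in $\ell$. Their propagators are unitary. By Gronwall's inequality they are also uniformly bounded in each $\|\cdot\|_k$. Moreover

$$\|(K-K^{(\ell)})\psi\|_k\le C\ell^{-1}\|\psi\|_{k+2}.$$

Duhamel's formula now shows that the propagators and their inverses converge on $\mathcal S$. The limit $\mathcal U_s$ is unitary and solves $\partial_s\mathcal U_s=K_s\mathcal U_s$. Solutions are unique because they conserve the norm.

By (25), $K_s$ is $C^1$ in $t$ on $\mathcal S$, and Duhamel's formula gives the same for $\mathcal U_s$ and its inverse. Lastly, (8) says that $\partial_sP_s=[K_s,P_s]$, so $\mathcal U_sP_0=P_s\mathcal U_s$. We take $U_s=\mathcal U_sP_0$.

*Proof of (i).* A bounded $b$ has a potential of linear growth, namely $A_x=0$, $A_y=\int_0^xb\,dx'$. By (24), $b-q_\rho*b=\operatorname{Re}\partial(k_\rho*b)$ is the curl of a bounded field. So a positive lower bound on the averages implies (4). In turn, (4) gives the gap (5), and (9) shows that $\ker D\neq0$.

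Now let zero be an isolated eigenvalue, with eigenfunction $\psi$. If $D^\dagger\eta=0$, then $\bar\eta\psi$ is antiholomorphic and integrable, so $\eta=0$. The nonzero spectra of $D^\dagger D$ and $DD^\dagger$ agree, and hence $DD^\dagger\ge\gamma^2$ for some $\gamma>0$.

Take any point as origin. On the disc $r<\rho$, with $\rho\ge2$, solve $\nabla^2\Phi=B+b$ with $\Phi=0$ on the boundary. The maximum principle gives $|\Phi|\le C(\rho^2-r^2)$. After a gauge transformation, $D^\dagger=-e^\Phi\bar\partial e^{-\Phi}$ on the disc. We apply the gap inequality to

$$\eta=\theta\,e^{\Phi-\gamma r},\qquad \theta=\min\{1,\rho(\rho-r)_+\}.$$

We have $|\bar\partial r|=1/2$, and $\Phi$ is bounded uniformly in $\rho$ where $\bar\partial\theta\ne0$. Therefore

$$\tfrac12\gamma\|\eta\|\le\|e^{\Phi-\gamma r}\bar\partial\theta\|\le C\rho\,e^{-\gamma\rho}.$$

The mean of $\Phi$ over the unit disc is at least $\Phi(0)-C$, so Jensen's inequality gives $\|\eta\|\ge C^{-1}e^{\Phi(0)}$. For a sufficiently large $\rho$, independent of the origin, we conclude that

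$$-\Phi(0)=\frac1{2\pi}\int_{r<\rho}\ln\frac\rho r\,(B+b)\,d^2x\ \ge\ 1 .$$

Thus $p*(B+b)\ge4/\rho^2$ everywhere, for a probability density $p$ supported in $r\le\rho$. Since $\|q_{\rho'}*p-q_{\rho'}\|_1\le C\rho/\rho'$, the averages $q_{\rho'}*(B+b)$ have a positive lower bound when $\rho'$ is large.

*Proof of (ii).* The first step is a form of the uniqueness of minimal normal extensions [18]. Fix $t$ and put $\Theta=U'uU^\dagger$. Since $UZ^\dagger=\bar zU$, this isometry from $\ker D$ to $\ker D'$ commutes with $\bar z$ on $\mathcal S$. So $|\psi|^2$ and $|\Theta\psi|^2$ have the same moments.

Take $\psi=P\eta$ with $\eta$ of compact support. By (7), $|\psi|^2$ has an exponential moment, so it is determined by its moments. Such $\psi$ are dense in $\ker D$, and hence $|\Theta\psi|=|\psi|$ for every zero mode. By polarization, $\Theta$ is multiplication by a function $h$ with $|h|=1$.

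Locally $h$ is $e^{\chi-\chi'}$ times a ratio of antiholomorphic functions. Because $|h|=1$, this ratio has neither zeros nor poles. Hence $h$ is continuous and $\partial h=(a-a')h$. This means that $h=e^{-i\Lambda}$ with $a'=a+i\partial\Lambda$.

The gradient of $\Lambda$ is $C^1$ in $t$ by admissibility. Its additive constant can be chosen $C^1$ because $u$ is $C^1$. So $u=u[\Lambda,A]$ and $\mathcal A[A']=\mathcal A[A+\partial\Lambda]$.

By (10), the function $g=A_0'-A_0-\dot\Lambda$ then satisfies $P'gP'=0$. For an exponentially decaying $\psi\ne0$ in $\ker D'$, all moments of $g|\psi|^2$ vanish. Its Fourier transform is analytic, so $g=0$.

*Proof of (iii).* Boundedness is clear from (13). By (7), the operators $P_s$, $R_s$, $R_s^\dagger$ and $K_s$ stay bounded under conjugation by $e^f$. By the Dyson series, so do the propagators of $K_s$.

Use (25) and Duhamel's formula to expand the difference of the two expressions (13). The result is a finite sum of integrals of products of these operators and bounded functions. Each product contains one function that vanishes within distance $d$ of the cell. Choosing $f=\mu\min\{\operatorname{dist}(\cdot,\text{cell}),d\}$ with $\mu=\gamma/2$ gives the factor $e^{-\mu d}$.

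*Proof of (iv).* Let $S=G_0^{1/2}$. Then $\|S\|=1$, and $W=D_0^\dagger S$ is an isometry. For complex $\sigma$ put

$$J(\sigma)=W+\sigma\bar aS,\qquad Q(\sigma)=J(\bar\sigma)^\dagger J(\sigma).$$

For a unit vector $\eta$, let $\eta'=\bar aS\eta$ and $\xi=|\operatorname{Re}\sigma|\,\|\eta'\|$. Then

$$\begin{aligned}
\operatorname{Re}\langle\eta,Q\eta\rangle&=\|W\eta+(\operatorname{Re}\sigma)\eta'\|^2-(\operatorname{Im}\sigma)^2\|\eta'\|^2\\
&\ge(1-\xi)^2+\xi^2-|\sigma|^2\|\eta'\|^2\ \ge\ \tfrac12-|\sigma|^2\|a\|_\infty^2 .
\end{aligned}$$

So $Q^{-1}$ exists and is holomorphic in the disc $|\sigma|^2\|\mathbf A\|_\infty^2<B$. For real $\sigma$ we have $J=D_\sigma^\dagger S$, and hence

$$P_\sigma=1-JQ^{-1}J^\dagger,\qquad R_\sigma=JQ^{-1}S,\qquad G_\sigma=SQ^{-1}S .$$

These operators extend holomorphically to the disc, each adjoint $T(\sigma)^\dagger$ being continued as $T(\bar\sigma)^\dagger$. So does $K_\sigma$, and so does the solution of the linear equation (9). Since $\mathcal A[\sigma A]$ is the integral (13) taken from $0$ to $\sigma$, this proves (15). The same argument with $S=G_{\sigma_0}^{1/2}$ gives analyticity near any real $\sigma_0$.

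For divergence take $V=A_x=0$, $A_0=A_0(x)$ and $A_y=\varphi'(x)$, where $\varphi$ is odd and $2\varphi=\min(2\sqrt{2\pi}\,x,\pi)$ for $x>0$. Then $\sup A_y^2=\pi B$.

In the Landau basis, the operator with symbol $f(x)$ is multiplication by $\langle f\rangle_k$, the Gaussian average of $f$ with mean $k$ and variance $1/4$. The characterization following (9) gives $U_\sigma=e^{-\sigma\varphi}\langle e^{-2\sigma\varphi}\rangle_k^{-1/2}$. Therefore

$$\mathcal A[\sigma A]=\sigma\,\frac{\langle A_0e^{-2\sigma\varphi}\rangle_k}{\langle e^{-2\sigma\varphi}\rangle_k}. \tag{26}$$

At $k=0$ and $\sigma=i\tau$, the denominator is the real function $\langle\cos2\tau\varphi\rangle_0$, which equals one at $\tau=0$. For $0<\vartheta<\pi$, the Gaussian probability of $|2\varphi|<\vartheta$ is less than $\vartheta/\pi$. Hence

$$\langle\cos2\varphi\rangle_0=-1+\int_0^\pi\sin\vartheta\;\operatorname{Prob}(|2\varphi|<\vartheta)\,d\vartheta<0 .$$

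The denominator thus vanishes at some $\tau_0\in(0,1)$. If we choose $A_0=\cos2\tau_0\varphi$, the numerator does not vanish there, and (26) has a pole. The Taylor coefficients of (26) are continuous in $k$, so their operator norms are at least their moduli at $k=0$. The series therefore diverges for $\sigma A$ whenever $\sigma>\tau_0$.

*Proof of (v).* This is the usual adiabatic argument [11]. We drop the subscript $s=1$. The Pauli equation is $(N+(B/m)D^\dagger D)\psi=0$.

The vector $\phi=Uc$ obeys $PN\phi=0$, so $N\phi=R\mathcal E\phi$ by (12). With $\phi_1=-(m/B)RG\mathcal E\phi$ we find

$$\Big(N+\frac BmD^\dagger D\Big)(\phi+\phi_1)=N\phi_1=-\frac mB\big([N,RG\mathcal E]+RG\mathcal ER\mathcal E\big)\phi .$$

The derivation $i[N,\cdot\,]$ is a time derivative plus an infinitesimal gauge transformation, and it changes $a$ by $-i\mathcal E$. By (8), $[N,R]=R\mathcal ER+P\bar{\mathcal E}G$. Also $G=R^\dagger R$ and $[N,\mathcal E]=-i\dot{\mathcal E}$. Both $\phi_1$ and $N\phi_1$ therefore have norm at most $Cm$. Since the Hamiltonian is symmetric, $\|\psi-\phi-\phi_1\|$ grows at a rate of at most $Cm$. This gives (16).
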